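# Recurrence of Quasi-rogue Waves on a Periodic Background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how often the high peak of an $N$th-order breather of the cubic nonlinear Schrödinger equation returns on a dnoidal background. For incommensurate, polynomially separated wavenumbers, a fraction $\exp(-I(h)+O(N\log N))$ of the background periods ever contain a peak higher than $h$. Here $I(h)$ is the least Green energy of a set of constituents whose heights add up to at least $h$. For independent random eigenvalues, the first peak of height $aN$ beyond $N\log N$ periods almost surely lies $\exp(I(aN)+o(N^2))$ periods away. To leading order this exponent is at least $Ka^2N^2/2E$, where $K,E$ are the complete elliptic integrals, with equality for uniformly distributed wavenumbers. We also correct the published matching condition for fully periodic breathers.

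## 1 Introduction

The focusing cubic nonlinear Schrödinger (NLS) equation
$$i\psi_x+\tfrac12\psi_{tt}+|\psi|^2\psi=0,\tag{1}$$
with evolution variable $x$ and transverse variable $t$, is the standard model for breathers and rogue waves. We study its breathers on the dnoidal wave
$$\psi_0=u(t)e^{i\omega x},\qquad u=\operatorname{dn}(t;k),\qquad \omega=1-k^2/2,\qquad 0<k<1.$$
We write $K,E$ for the complete elliptic integrals of modulus $k$, so that $u$ has period $2K$. The Darboux transformation (DT) with distinct eigenvalues $i\nu_1,\dots,i\nu_N$ produces a breather $\psi_N$ of order $N$ [1]. When all constituents are centered at the origin, the peak height formula [2] gives
$$\psi_N(0,0)=1+2\sum_j\nu_j.\tag{2}$$

Ashour, Chin, Nikolić and Belić [3] computed these solutions up to order five. For unmatched wavenumbers they saw one high peak on a disordered background, which they called a *quasi-rogue wave*. Feng, Ling and Takahashi [4] later expressed multi-breathers on elliptic waves through theta functions. Their formulas make $\psi_N$ quasi-periodic in $t$, so high peaks must return, but they do not say how soon.

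The large-order results for synchronized solutions that we know describe the central peak and its surroundings [5,6,7]. For finite-gap solutions, the maximal amplitude is known [8], and Bertola, El and Tovbis [9] proposed measuring rogue wave frequency by volume on the torus of phases. We adopt their point of view. Large deviations of the amplitude have also been studied for random initial data [10,11]. We know of no earlier estimate of the frequency or position of the side peaks of a breather of large order.

In this work, we find both to leading exponential order. Peaks comparable to the central one recur at distances $e^{cN^2}$, and we identify $c$. The estimates allow the side peak to form at any $x\in\mathbb R$.

Section 2 identifies the wavenumber of a constituent. Section 3 gives the frequency of high peaks for fixed eigenvalues, and Sec. 4 locates the first distant peak for random ones. Section 5 treats periodic breathers, and Sec. 6 collects our conclusions. The estimates on the DT and the Green energy are proved in the appendices.

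## 2 Breathers on an Elliptic Background

Let $\langle\cdot\rangle$ denote the mean over a period, and put
$$\nu_\pm=\tfrac12\big(1\pm\sqrt{1-k^2}\big),\qquad R(z)=(\nu_+^2-z^2)(z^2-\nu_-^2),\qquad g=\frac{u'}{2u}.$$
Thus $R=-z^4+\omega z^2-k^4/16$. The differential equation for dn gives
$$g'^2=-4R(g),\qquad \langle g^2\rangle=\tfrac12(\omega-E/K).$$
The function $g$ is odd and oscillates once per period between $\pm\nu_-$.

Breathers of Akhmediev type have $\nu_-<\nu<\nu_+$. We remove the factor $e^{i\omega x}$ from the solution and the corresponding phases from the eigenfunctions. The Lax pair of the seed is then
$$v_t=\begin{pmatrix}\nu&u\\-u&-\nu\end{pmatrix}v,\qquad v_x=iAv,\qquad 
A=\begin{pmatrix}\nu^2+\frac{u^2-\omega}2&u(\nu+g)\\ -u(\nu-g)&-\nu^2-\frac{u^2-\omega}2\end{pmatrix}.$$
We have $\det A=R(\nu)$, so $A$ has eigenvalues $\pm i\gamma$ with $\gamma=\sqrt{R(\nu)}$. The Floquet solutions, equivalent to those of [4], are
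$$f^\pm=\frac{e^{\mp\gamma x\pm i\Theta}}{\sqrt{2\gamma A_{12}}}\binom{A_{12}}{\pm i\gamma-A_{11}},\qquad 
\Theta=-\arctan\frac{\nu^2+\nu+k^2/4}{\gamma}+\int_0^t\frac{\gamma\,dt'}{\nu+g(t')}.\tag{3}$$
They are eigenvectors of $A$ with $|\det(f^+,f^-)|=1$. The constant in $\Theta$ makes $f^++f^-$ parallel to $(1,1)^T$ at the origin.

Over one period, $\Theta$ increases by $\pi\alpha$, where
$$\alpha(\nu)=\frac{2K\gamma}{\pi}\Big\langle\frac1{\nu+g}\Big\rangle.\tag{4}$$
This is the wavenumber of the constituent in units of that of the background. Differentiating, and adding the vanishing mean of $\frac14(g'/(\nu+g))'$, we obtain
$$\gamma\alpha'=\frac{2K}\pi\Big\langle\frac{R'(\nu)-R'(g)}{2(\nu+g)}-\frac{R(\nu)-R(g)}{(\nu+g)^2}\Big\rangle=-\frac{2K}{\pi}\big(\nu^2-\langle g^2\rangle\big).\tag{5}$$
Clearly $\alpha\to0$ at $\nu_+$. Expanding about the minimum of $g$, where $g''=2R'(\nu_-)$, gives $\alpha\to1$ at $\nu_-$. Hence $\alpha$ maps $(\nu_-,\nu_+)$ bijectively onto $(0,1)$.

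For $\theta\in\mathbb T=(\mathbb R/\pi\mathbb Z)^N$, put $v_j=e^{i\theta_j}f_j^++e^{-i\theta_j}f_j^-$. For sets $B\subset\{1,\dots,N\}$, start from $T_\emptyset=\mathbf 1$, $\Psi_\emptyset=u$, and define
$$T_{B\cup j}(z)=\Big(\mathbf 1-\frac{2\nu_j}{z+\nu_j}P_j\Big)T_B(z),\qquad \Psi_{B\cup j}=\Psi_B+4\nu_j(P_j)_{12},\tag{6}$$
where $P_j$ is the orthogonal projection onto $T_B(\nu_j)v_j$. We use two standard facts [12,13]. The result is independent of the order of the steps. Also, $e^{i\omega x}\Psi_B$ solves (1), and $T_B$ maps eigenfunctions of the seed to eigenfunctions of this solution. Each step changes $\Psi_B$ by at most $2\nu_j$.

We drop the subscript when $B$ is the full set. Then $\psi_N=e^{i\omega x}\Psi(x,t;0)$, and
$$\Psi(x,t+2Kn;0)=\Psi(x,t;\pi n\alpha),\qquad \alpha=(\alpha_1,\dots,\alpha_N).\tag{7}$$

## 3 Quasi-periodic Breathers

We call the strip $|t-2Kn|\le K$, $x\in\mathbb R$, the $n$th *cell*, and let $H_n$ be the supremum of $|\psi_N|$ on it. Define
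$$G_{ij}=\log\Big|\frac{\nu_i+\nu_j}{\nu_i-\nu_j}\Big|,\qquad W(\mu)=\sum_{i<j}G_{ij}\mu_i\mu_j\quad(\mu\in\mathbb R^N).$$
Identifying a set with its indicator vector, put
$$I(h)=\min\Big\{W(B):\ 2\sum_{j\in B}\nu_j\ge h\Big\},\qquad h\le 2\sum_j\nu_j.\tag{8}$$
The separation of the eigenvalues enters through
$$\beta=\min_{i\ne j}\big\{\gamma_j,\ \tfrac12|\nu_i-\nu_j|\big\}\le\tfrac12,\qquad \ell=\log(N/\beta).$$
We assume $N\ge2$. Unless stated otherwise, positive constants $c,C$ depend only on $k$.

**Theorem 1.** *Suppose that $1,\alpha_1,\dots,\alpha_N$ are linearly independent over $\mathbb Q$, and let $0\le h\le2\sum_j\nu_j$. Then the lower and upper densities of the set $\{n\ge1:H_n>h\}$ both lie between*
$$e^{-I(h)-CN\ell}\quad\text{and}\quad e^{-I(h)+CN\ell}.$$
*Moreover,*
$$I(h)\ge\frac{K}{2E}h^2-CN\ell.\tag{9}$$

The hypothesis holds for almost every choice of eigenvalues. Inequality (9) is proved in Appendix B.

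We have $G_{ij}\le\log(1/\beta)$, so $I\le N^2\ell$. Adding at most $1+y/2\nu_-$ indices to a minimizer in (8) shows that, for $y\ge0$,
$$0\le I(h)-I(h-y)\le C(y+1)\max_j\sum_{i\ne j}G_{ij}\le C(y+1)N\ell.\tag{10}$$

For real $\nu$, let $\hat T_B(\nu)=T_B(\nu)/|\det T_B(\nu)|^{1/2}$. The normalized factor of index $i$, evaluated at $\nu_j$, has singular values $e^{\pm G_{ij}/2}$. Define
$$F_B=\sum_{j\in B}\nu_jP_j,\qquad D_\emptyset=1,\qquad D_{B\cup j}=D_B\,|\hat T_B(\nu_j)v_j|^2.$$
These definitions make sense for arbitrary nonzero vectors $v_j$. Appendix A shows that they are independent of the order and proves the next two lemmas.

**Lemma 1.** *For arbitrary nonzero vectors $v_j\in\mathbb C^2$,*
$$D_B\le \exp\big(CN\ell-I(4|(F_B)_{12}|)\big)\prod_{j\in B}|v_j|^2.$$

**Lemma 2.** *For each $(x,t)$ there is a set $S$, independent of $\theta$, such that for all $\theta$,*
$$|\Psi_S|\le2,\qquad |\hat T_S(\nu_j)f_j^\pm|^2\le e^{C\ell}\quad(j\notin S).$$
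*If $|x|\ge CN\ell/\beta$, then $S$ is the full set.*

Informally, $S$ contains the constituents that are dormant at the given $x$.

### Upper bound in Theorem 1

Give $\theta$ the uniform distribution. Fix $(x,t)$ and take $S$ from Lemma 2. For $B\supset S$, put $Z_B=D_S/D_B$. Applying Lemma 1 to the indices $B\setminus S$ and the vectors $\hat T_S(\nu_j)v_j$ gives
$$Z_B\ge\exp\big(I(|\Psi_B|-2)-CN\ell\big).\tag{11}$$

On the other hand, $Z_B$ is a product of factors $|w|^{-2}$, one for each $j\in B\setminus S$. Here
$$w=e^{i\theta_j}w^++e^{-i\theta_j}w^-,\qquad w^\pm=\hat T(\nu_j)f_j^\pm,$$
and $T$ is the product of the preceding Darboux factors. Write $(w^-)^*w^+=\varrho e^{i\varphi}$ with $\varrho\ge0$, and put $\chi=2\theta_j+\varphi$. Since $|\det(w^+,w^-)|=1$, we have $|w^+||w^-|=\sqrt{1+\varrho^2}$. By the Cauchy–Schwarz inequality,
$$|w|^2\ge2\sqrt{1+\varrho^2}+2\varrho\cos\chi\ge2|\sin\chi|.\tag{12}$$
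The angle $\varphi$ depends only on earlier phases, and $\int_0^\pi(\sin\chi)^{-1+1/N}d\chi\le CN$. Successive integration therefore gives
$$\mathbb E\,Z_B^{1-1/N}\le(CN)^N.$$
By Markov's inequality, (10), (11) and $I\le N^2\ell$,
$$\mathbb P\big(|\Psi(x,t;\theta)|\ge h-1\big)\le e^{-I(h)+CN\ell}.\tag{13}$$

It remains to take the supremum over a cell. Each $P_j$ projects onto an eigenfunction of an intermediate solution. The $t$-equation of its Lax pair gives $\|\partial_tP_j\|\le CN$, so $|\partial_t\Psi_B|\le CN^2$. The $x$-equation then gives $|\partial_x\Psi_B|\le CN^3$.

By Lemma 2, $|\Psi|\le2$ for $|x|\ge CN\ell/\beta$. Hence, for $h>2$, the inequality $H_n>h$ implies $|\Psi(x,t;\pi n\alpha)|\ge h-1$ at one of $e^{C\ell}$ fixed grid points. These conditions define a closed subset of $\mathbb T$. Weyl's equidistribution theorem and (13) give the upper bound. For $h\le2$ it follows from (10).

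### Lower bound in Theorem 1

We show, with no independence assumption on $\alpha$, that
$$\mathbb P\big(\Psi(0,0;\theta)>h\big)\ge e^{-I(h)-CN\ell}.\tag{14}$$
This event is open, so Weyl's theorem then finishes the proof.

At the origin all $v_j$ are real. The vector $w=\hat T(\nu_j)v_j$ satisfies $|\det(w,\partial_{\theta_j}w)|=2$. Given the earlier phases, its direction in $\mathbb R/\pi\mathbb Z$ therefore has density $|w|^2/2\pi$. Since $|\det(v_j,f_j^-)|=1$ and $|f_j^+|=|f_j^-|$, estimate (A3) below gives $|v_j|^2\ge\beta/3$. The density is thus at least
$$c\beta\,\|\hat T(\nu_j)\|^{-2}.\tag{15}$$

Let $B$ attain the minimum in (8). Apply first the indices outside $B$, in decreasing order of $\nu_j$, and then those in $B$. Let $\Pi_\pm$ project onto $(1,\pm1)^T$, and put $\varepsilon=\beta^2/5N$. We require the projections of the first group to lie within $\varepsilon$ of $\Pi_+,\Pi_-,\Pi_+,\dots$ in turn, and those of $B$ within $\varepsilon$ of $\Pi_+$. An alternating sum of decreasing positive numbers is nonnegative, so on this event
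$$\Psi(0,0;\theta)\ge1+2\sum_{j\in B}\nu_j-4N\varepsilon>h.$$

To bound (15), suppose first that the projections of the first group are exactly $\Pi_\pm$. Any consecutive product of their normalized factors, evaluated at a later $\nu_j$, has norm $\exp(\frac12|\sum_i(-1)^iG_{ij}|)$. This is at most $1/\beta$, because $G_{ij}$ is monotone in $\nu_i$ on each side of $\nu_j$.

The actual factors differ from these by at most $2\varepsilon/\beta$. Expanding in the differences bounds each product of actual factors by
$$\beta^{-1}(1+2\varepsilon/\beta^2)^N\le e/\beta.$$
Each preceding index $i\in B$ contributes at most a further factor $e^{G_{ij}}$ to $\|\hat T(\nu_j)\|^2$. Multiplying the conditional probabilities gives at least $(c\varepsilon\beta^3)^Ne^{-W(B)}$, which proves (14). ∎

## 4 Arbitrarily Constructed Breathers

A small density does not exclude an early recurrence, so we now locate the first one. Let $\alpha_1,\alpha_2,\dots$ be independent, with a common bounded density on $(0,1)$, and build $\psi_N$ from the first $N$. The central peak has height $(2\,\mathbb E\nu_1+o(1))N$. For $0<a<2\,\mathbb E\nu_1$, define
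$$n_N(a)=\min\{|n|:\ |n|\ge N\log N,\ H_n>aN\}.$$

**Theorem 2.** *Almost surely,*
$$\log n_N(a)=I(aN)+o(N^2),\qquad\text{and}\qquad \liminf_{N\to\infty}\frac{\log n_N(a)}{N^2}\ge\frac{Ka^2}{2E}.$$
*If the $\alpha_j$ are uniformly distributed, then $2\,\mathbb E\nu_1=E$, and for each $0<a<E$, almost surely,*
$$\lim_{N\to\infty}\frac{\log n_N(a)}{N^2}=\frac{Ka^2}{2E}.\tag{16}$$

In this section, constants may also depend on the density. Call a sample *regular* if
$$\beta\ge N^{-8},\qquad \max_j\sum_{i\ne j}G_{ij}\le CN,\qquad 2\sum_j\nu_j\ge aN+2.$$
By (5), $\nu_j$ has density at most $C/\gamma$. Hence $\mathbb P(\beta<N^{-8})\le CN^{-2}$ and $\mathbb E(e^{G_{ij}/4}\mid\nu_j)\le C$. Markov's inequality, the Borel–Cantelli lemma and the strong law show that, almost surely, the sample is regular for all large $N$. For regular samples, $\ell\le9\log N$, $I\le CN^2$, and the right side of (10) improves to $C(y+1)N$.

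### No earlier peak

The phase $\theta_j=\pi n\alpha_j$ now depends on the eigenvalue. The following lemma replaces the integration over $\theta_j$.

**Lemma 3.** *Fix $0<\delta<1/4$ and let $N$ be large. Let $|t|\le K$, $x\in\mathbb R$ and $|n|\ge N\log N$. Let $T$ be any product of at most $N$ Darboux factors. There is a set $X(T)$ of measure at most $C_\delta N/|n|$ such that*
$$\int_{[\delta,1-\delta]\setminus X(T)}\big|\hat T(\nu)(e^{i\pi n\alpha}f^++e^{-i\pi n\alpha}f^-)\big|^{-2+2/N}d\alpha\le C_\delta N,\qquad\nu=\nu(\alpha).$$

*Proof.* By (3), the angle in (12) is
$$\chi=2\pi n\alpha+2\Theta+\phi,\qquad \phi=\arg p,\qquad p=p_1(\nu)+\gamma p_2(\nu),$$
where $p_1,p_2$ are complex polynomials of degree $O(N)$. If $p\equiv0$, take $\phi=0$.

Since $R$ is not a square, a function of this form either vanishes identically or has $O(N)$ zeros, all of them roots of $p_1^2-Rp_2^2$. Apply this to $p$, to $\operatorname{Im}(e^{-iy}p)$, and to $\gamma|p|^2(\phi_\nu-y)$, for real $y$. It follows that $\int|\phi_\nu|\,d\nu\le CN$, and that each set $\{|\phi_\nu|\le y\}$ consists of $O(N)$ intervals and points.

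On $[\delta,1-\delta]$, the derivatives $\partial_\alpha\Theta$, $d\nu/d\alpha$ and $d\alpha/d\nu$ are bounded. Take $X(T)=\{|\phi_\nu|>c_\delta|n|\}$ with $c_\delta$ small. It has the stated measure, and on each remaining interval
$$\pi|n|\le|d\chi/d\alpha|\le3\pi|n|.$$
By (12), an interval of length $y$ contributes at most $CN(y+1/|n|)$ to the integral. Summing over the intervals proves the lemma. ∎

Fix $n$, a point $(x,t)$, and an arbitrary deterministic set $S$. Start with $B=S$ and examine the other indices in increasing order. Discard $j$ if $\alpha_j\notin[\delta,1-\delta]$ or $\alpha_j\in X(T_B)$, and otherwise add it to $B$. Independence and Lemma 3 give
$$\mathbb P(\text{at least }\delta N\text{ discards of the second kind})\le2^N(C_\delta N/|n|)^{\delta N}.$$
For $Z_B=D_S/D_B$, they give $\mathbb E Z_B^{1-1/N}\le(C_\delta N)^N$, and therefore
$$\mathbb P\big(Z_B\ge|n|e^{\delta N^2}\big)\le(C_\delta N)^N|n|^{-1+1/N}e^{-\delta N^2/2}.$$

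Sum both bounds over the $2^N$ sets $S$, over a grid of mesh $N^{-4}$ in $|t|\le K$, $|x|\le N^{10}$, and over $N\log N\le|n|\le e^{N^{5/2}}$. The totals are at most
$$N^C4^N(C_\delta/\log N)^{\delta N}\qquad\text{and}\qquad e^{-\delta N^2/2+C_\delta N^{3/2}}.$$
Both are summable in $N$, so almost surely none of these events occurs for large $N$. By the strong law, there are also at most $C\delta N$ discards of the first kind, with $C$ independent of $\delta$.

Suppose now that $H_n>aN$ for an $n$ in this range. Then $|\Psi|>aN-1$ at a grid point. Take the set $S$ that Lemma 2 provides at that point. The resulting set $B$ satisfies $|\Psi_B|\ge(a-C\delta)N$, so (10) and (11) give
$$|n|e^{\delta N^2}>Z_B\ge\exp\big(I(aN)-C\delta N^2-CN\log N\big).$$
For larger $|n|$, we have $\log|n|>I(aN)$ automatically. Letting $\delta\to0$ along a sequence, we obtain
$$\log n_N(a)\ge I(aN)-o(N^2).$$

### Occurrence of a peak

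Let $Q=\lceil e^{N^{3/2}}\rceil$ and divide $(0,1)^N$ into cubes of side $1/Q$. Consider a cube containing a regular point $\alpha^*$. Divide $\mathbb T$ into cubes of side $\pi/Q$. Let $\Omega$ be the union of those that meet the set $\{\Psi(0,0;\theta)>aN+1\}$, computed at $\alpha^*$.

By (14) and (10), the normalized volume $m$ of $\Omega$ satisfies
$$m\ge e^{-I(aN)-CN\log N},$$
where $I$ may be evaluated at any $\alpha$ in the cube. By (A1) and (A2), the first derivatives of $\Psi(0,0;\theta)$ in $\alpha$ and $\theta$ are at most $e^{CN\log N}$ there. Hence, for large $N$, we have $\Psi(0,0;\theta)>aN$ for every $\alpha$ in the cube and every $\theta\in\Omega$.

Suppose first that $\alpha$ is uniform in the cube, so that $\xi=Q\alpha \bmod 1$ is uniform. Put $l_0=Q^3/m$. Let $\mathcal N$ count the primes $l\in[l_0,2l_0]$ with $\pi l\xi\in\Omega$. Each of these events has probability $m$, so Chebyshev's lower bound for the number of primes gives $\mathbb E\mathcal N\ge Q^2$.

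Let $l\ne l'$ be two such primes. Given $l\xi_j\bmod1$, the variable $l'\xi_j\bmod1$ is uniform on a coset of $l^{-1}\mathbb Z/\mathbb Z$. It therefore falls in a given interval of length $1/Q$ with conditional probability at most $1/Q+1/l$. The joint probability of the two events is thus at most $m^2(1+Q/l_0)^N$, and
$$\mathbb P(\mathcal N=0)\le\frac{\operatorname{Var}\mathcal N}{(\mathbb E\mathcal N)^2}\le Q^{-2}+(1+Q^{-2})^N-1\le\frac1Q.$$

Sum over the cubes. For a general bounded density, the probability of failure is at most $C^N/Q$, which is summable. When $\mathcal N>0$, (7) gives $H_{Ql}>aN$ for some $l\in[l_0,2l_0]$. Hence, almost surely for large $N$,
$$\log n_N(a)\le I(aN)+CN^{3/2}.$$

### The constant

The lower limit in Theorem 2 follows from (9). For uniform $\alpha_j$, Appendix B gives $\mathbb E\nu_1=E/2$ and $\mathbb EG_{12}=KE$. For small $\varepsilon>0$, take $B$ to be the first $\lceil(a+\varepsilon)N/E\rceil$ indices. By the strong laws for sums and U-statistics, $B$ is eventually admissible in (8), and
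$$W(B)\sim\tfrac12|B|^2KE\sim\frac{K(a+\varepsilon)^2}{2E}N^2.$$
Letting $\varepsilon\to0$ proves (16). ∎

## 5 Fully Periodic Breathers

We finally determine when the central peak returns exactly.

**Theorem 3.** *We have $|\psi_N|\le1+2\sum_j\nu_j$, with equality exactly at the points $(0,2Kn)$ for which $n\in\mathbb Z$ and $n\alpha\in\mathbb Z^N$. The breather is periodic in $t$ if and only if all $\alpha_j$ are rational. Its least period is then $2qK$, where $q$ is their least common denominator.*

*Proof.* The bound follows from (6). Equality requires $u(t)=1$, so $t=2Kn$, and it requires $P_j=\Pi_+$ at every step. Any index may be applied first, so every $v_j$ is parallel to $(1,1)^T$. By (3), this means $e^{2\pi in\alpha_j-2\gamma_jx}=1$. Thus $x=0$ and $n\alpha_j\in\mathbb Z$.

Conversely, if $n\alpha\in\mathbb Z^N$, then $2Kn$ is a period by (7), and equality holds at $(0,2Kn)$ by (2). Every period carries the origin to a point of equality, which proves the remaining claims. ∎

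In particular, exactly $\binom{q-1}{N}$ centered breathers of order $N$ admit the period $2qK$. Their wavenumbers need not be the first $N$ harmonics.

The matching conditions of [3] take $\kappa=\gamma/\nu$ as the half-wavenumber. Since $g$ is odd, (4) gives instead
$$\frac{\pi\alpha}{2K}=\kappa\Big\langle\frac{\nu^2}{\nu^2-g^2}\Big\rangle>\kappa.$$
Their condition $\kappa=\pi/(2qK)$ therefore implies
$$1<q\alpha<\frac{\nu^2}{\nu^2-\nu_-^2}.$$
For $\nu>\sqrt2\,\nu_-$, the number $q\alpha$ is then not an integer, and $2qK$ is not a period. This applies to all the fully periodic examples of [3]. For their higher-order examples, with $k=1/4$ and $\nu\approx0.97$, the bound gives $q\alpha-1<3\times10^{-4}$ for the fundamental constituent. So small a mismatch is consistent with the apparent periodicity of their plots.

## 6 Discussion and Conclusion

A generic higher-order breather attains its maximum once, but peaks within one unit of that height recur with positive density. Quasi-rogue waves are nevertheless isolated in a strong sense. For random eigenvalues, distant peaks of comparable height are $e^{cN^2}$ cells away, whereas a periodic breather of order $N$ can repeat after $N+1$ cells. The table lists the cases.

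| Wavenumbers $\alpha_j$ | Return of high peaks | Result |
|---|---|---|
| Rational, least common denominator $q$ | Exact copy every $q$ cells | Theorem 3 |
| Rationally independent together with 1 | Fraction $e^{-I(h)+O(N\ell)}$ of the cells | Theorem 1 |
| Independent, with bounded density | First distant peak after $e^{I(aN)+o(N^2)}$ cells | Theorem 2 |
| Independent and uniform | First distant peak after $e^{(Ka^2/2E+o(1))N^2}$ cells | Theorem 2 |

Since $E/K=\langle u^2\rangle$, the optimal exponent is $h^2/2\langle|\psi_0|^2\rangle$. This is the tail exponent of a real Gaussian variable with the mean intensity of the background.

The results have three limitations. The error terms are informative only at large order, and give no numerical prediction for the orders plotted in [3]. Theorem 1 excludes partially resonant wavenumbers. Theorem 2 does not cover the cells $0<|n|<N\log N$, where we prove only the strict inequality implied by Theorem 3.

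## Appendix A: The Darboux Transformation

### Gram formulas

For $i,j\in B$, let
$$M_{ij}=\frac{2\sqrt{\nu_i\nu_j}}{\nu_i+\nu_j}\,v_i^*v_j.$$
This is the Gram matrix of the independent functions $\sqrt{2\nu_j}\,e^{-\nu_jy}v_j$ in $L^2(\mathbb R_+;\mathbb C^2)$. Let $Y$ have columns $\sqrt{\nu_j}\,v_j$.

One step of Gaussian elimination, at index $i$, replaces each remaining $v_j$ in both $M$ and $Y$ by $(\mathbf 1-\frac{2\nu_i}{\nu_i+\nu_j}P_i)v_j$. Induction gives the familiar formulas
$$F_B=YM^{-1}Y^*,\qquad D_B=e^{W(B)}\det M.\tag{A1}$$
Both are independent of the order. For unit vectors $v_j$, they also give
$$(M^{-1})_{jj}=|T_{B\setminus j}(\nu_j)v_j|^{-2}\le\beta^{-2N},\qquad\text{so}\qquad\|M^{-1}\|\le N\beta^{-2N}.\tag{A2}$$

### Proof of Lemma 1

Write $F=F_B$ and $h=4|F_{12}|\le2\sum_j\nu_j$. Let $\sigma$ be the Hermitian matrix with zero diagonal and $\sigma_{12}=e^{i\arg F_{12}}$. Then $\sigma^2=\mathbf 1$ and $2\operatorname{tr}(\sigma F)=h$.

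Deform the vectors to $v_j(s)=e^{s\nu_j\sigma}v_j$. With $\mathsf N=\operatorname{diag}(\nu_j)$, we have
$$\mathsf NM+M\mathsf N=2Y^*Y,\qquad M'=2Y^*\sigma Y,\qquad Y'=\sigma Y\mathsf N.$$
Consequently,
$$(\log\det M)'=2\operatorname{tr}(\sigma F),\qquad(\log\det M)''=4\operatorname{tr}(F^2-\sigma F\sigma F)\ge0,$$
and hence $\det M(0)\le e^{-sh}\det M(s)$.

The number $\sqrt{\det M(s)}$ is the norm of an exterior product. Expand each $v_j$ in orthonormal eigenvectors of $\sigma$. The resulting terms are indexed by $\epsilon\in\{\pm1\}^B$. Each has a block-diagonal Cauchy Gram matrix, with determinant $e^{-W(B)-W(\epsilon)}$. The triangle inequality therefore gives
$$D_B\le2^Ne^{-sh}\max_\epsilon e^{2s\,\epsilon\cdot\nu-W(\epsilon)}\prod_{j\in B}|v_j|^2.$$
Lemma 4 below completes the proof. ∎

Estimating a soliton determinant by its largest term, which leads to a constrained energy problem, is an idea of Lax and Levermore [14].

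### Dressing by Floquet solutions

Suppose that each $v_i$, $i\in B$, is $f_i^+$ or $f_i^-$. We claim that
$$|\Psi_B|\le1,\qquad|\hat T_B(\nu_j)f_j^+|\,|\hat T_B(\nu_j)f_j^-|\le3/\beta\quad(j\notin B).\tag{A3}$$
We show by induction that
$$\tilde A(z):=T_BAT_B^{-1}=z^2\operatorname{diag}(1,-1)+z\begin{pmatrix}0&\Psi_B\\-\bar\Psi_B&0\end{pmatrix}+A_0,$$
with $A_0$ Hermitian and traceless.

The next projection $P$, at $\nu_i$, is onto an eigenvector of $\tilde A(\nu_i)$. The residues created at $\pm\nu_i$ are multiples of $(\mathbf 1-P)\tilde A(\nu_i)P=0$ and of its adjoint, so the new matrix is a polynomial. Expansion at infinity gives its linear term. The new factor is unitary at $z=0$, which preserves the properties of $A_0$.

Comparing coefficients in $\det\tilde A=R$ gives $\|A_0\|=k^2/4$ and $|\Psi_B|^2=\omega+2(A_0)_{11}\le1$. Hence $\|\tilde A(\nu_j)\|\le3$. The two vectors in (A3) are eigenvectors of this matrix with eigenvalues $\pm i\gamma_j$, so the sine of their angle is at least $\gamma_j/3$. Their determinant has modulus one, and (A3) follows.

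### Proof of Lemma 2

Put $\Lambda=100N/\beta^3$. Choose a set $S$ and signs $\eta_j$, $j\in S$, to maximize $\Lambda^{-|S|}D_S$, computed with the vectors $f_j^{\eta_j}$. This choice does not involve $\theta$. Adding or removing an index shows that
$$|\hat T_S(\nu_j)f_j^\pm|^2\le\Lambda\quad(j\notin S),\qquad|\hat T_{S\setminus j}(\nu_j)f_j^{\eta_j}|^2\ge\Lambda\quad(j\in S).$$
By (A3), $|\Psi_S|\le1$, and for $i\in S$,
$$\frac{|T_{S\setminus i}(\nu_i)f_i^{-\eta_i}|}{|T_{S\setminus i}(\nu_i)f_i^{\eta_i}|}\le\frac3{\beta\Lambda}.\tag{A4}$$

Now replace the vectors $f_i^{\eta_i}$ by the actual $v_i$, one at a time. We claim that each replacement changes $|T_{S\setminus j}(\nu_j)w|$ by a factor in $[e^{-1/N},e^{1/N}]$, for every $j\in\{1,\dots,N\}$ and every $w\ne0$.

Assume this for the earlier replacements, and consider the one at $i$. The ratio in (A4) is then at most $3e^2/(\beta\Lambda)$. For $j=i$ nothing changes. For $j\ne i$, omitting the factor $j$, if present, increases the ratio by at most $1/\beta$.

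Apply $i$ last in $T_{S\setminus j}$. Its projection changes by at most $3e^2/(\beta^2\Lambda)$, since $v_i$ is a combination of $f_i^\pm$ with unimodular coefficients. The corresponding factor at $\nu_j$ has smallest singular value at least $\beta$. The relative change in $|T_{S\setminus j}(\nu_j)w|$ is therefore at most $6e^2/(\beta^3\Lambda)<1/(2N)$. This proves the claim.

Likewise, each replacement changes $\Psi_S$ by at most $12e^2/(\beta\Lambda)<1/N$. After all replacements,
$$|\Psi_S|\le2,\qquad |\hat T_S(\nu_j)f_j^\pm|^2\le e^2\Lambda\quad(j\notin S).$$
Finally, (3) gives $\max_\pm|f_j^\pm|\ge e^{\gamma_j|x|}$. If some $j\notin S$ exists, then $\beta^Ne^{2\beta|x|}\le e^2\Lambda$, which forces $|x|<CN\ell/\beta$. ∎

## Appendix B: The Green Energy

Let $G(z,w)=\log|(z+\bar w)/(z-w)|$ be the Green function of the right half-plane. The energy $\iint G\,d\tau\,d\tau$ is nonnegative for compactly supported signed measures $\tau$ of finite energy [15].

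Put $r=(\beta/2N)^2$ and $L=\log(3/r)+2\le C\ell$. Let $\tau_j$ be the uniform probability measure on the circle $|z-\nu_j|=r$. By the mean value property, $\sum_j\mu_j\tau_j$ has energy
$$2W(\mu)+\sum_j\mu_j^2\log(2\nu_j/r).\tag{B1}$$
Hence $\tilde W(\mu)=W(\mu)+\frac L2|\mu|^2$ is convex.

**Lemma 4.** *For $0\le h\le2\sum_j\nu_j$ there is an $s\ge0$ such that, for all $\epsilon\in\{0,\pm1\}^N$,*
$$2s\,\epsilon\cdot\nu-W(\epsilon)\le sh-I(h)+CN\ell.$$

*Proof.* Minimize $\tilde W$ over $\mu\in[0,1]^N$ subject to $2\mu\cdot\nu\ge h$. Let $\mu^*$ be a minimizer and $s\ge0$ a Lagrange multiplier. By convexity,
$$2s\,\mu\cdot\nu-\tilde W(\mu)\le sh-W(\mu^*),\qquad\mu\in[0,1]^N.\tag{B2}$$

We round $\mu^*$ as in the pipage method [16]. If two coordinates $i,j$ are fractional, $W$ is concave along the direction $e_i/\nu_i-e_j/\nu_j$. We can therefore make one of them integral without increasing $W$ or changing $\mu\cdot\nu$. Rounding up the last fractional coordinate costs at most $N\ell$. Thus $W(\mu^*)\ge I(h)-N\ell$.

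Next, let $\epsilon\in\{0,\pm1\}^N$ maximize
$$2s\,\epsilon\cdot\nu-W(\epsilon)-L\sum_j|\epsilon_j|.$$
We claim that $\epsilon$ has no negative entry. Comparison with $\epsilon_j=0$ shows that
$$\epsilon_jV_j\ge L\quad\text{if }\epsilon_j\ne0,\qquad\text{where}\quad V_j=2s\nu_j-\sum_{i\ne j}\epsilon_iG_{ij}.$$
Suppose some entry is $-1$. This inequality then gives $2s\le N\beta^{-1}\log(1/\beta)$, so $2sr\le1/2$. Consider
$$V(z)=2s\operatorname{Re}z-\sum_i\epsilon_iG(z,\nu_i).$$
On the circle $|z-\nu_j|=r$, we have $|V-V_j|\le\frac32+\log(3/r)<L$. Thus $V$ has the sign of $\epsilon_j$ on that circle whenever $\epsilon_j\ne0$.

Outside the discs with $\epsilon_j=1$, the function $V$ is superharmonic. It is positive on their boundaries, zero on the imaginary axis, and has nonnegative lower limit at infinity. The minimum principle gives $V\ge0$ there. This contradicts its sign on a circle with $\epsilon_j=-1$.

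The maximizer therefore lies in $\{0,1\}^N$, and (B2) bounds the maximum by $sh-I(h)+N\ell$. Removing the penalty costs at most $NL$. ∎

### Proof of (9)

Let $\rho$ be the law of $\nu$ when $\alpha$ is uniform. By (5),
$$d\rho=\frac{2K}\pi\,\frac{\nu^2-\langle g^2\rangle}{\sqrt{R(\nu)}}\,d\nu,\qquad\int\nu\,d\rho=K\Big(\frac\omega2-\langle g^2\rangle\Big)=\frac E2.$$
Up to normalization, this is the density of states of the elliptic soliton condensate [17,18]. We verify the identity that we need from that theory.

Substituting $\nu^2$ as the integration variable gives
$$\frac d{dz}\int\log\frac{z+\nu}{z-\nu}\,d\rho(\nu)=2K\Big(1-\frac{z^2-\langle g^2\rangle}{\sqrt{-R(z)}}\Big),\qquad\sqrt{-R(z)}\sim z^2\ \text{ at infinity}.$$
The fraction is purely imaginary on $(\nu_-,\nu_+)$. Its integral over $(0,\nu_-)$ vanishes, because $g'^2=-4R(g)$.

The potential $\int G(z,\nu)\,d\rho(\nu)$ vanishes at $z=0$, so it equals $2Kz$ on $[\nu_-,\nu_+]$. The same formula shows that it is Hölder continuous with exponent $1/2$. In particular, $\rho$ has energy $\mathbb EG_{12}=KE$.

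Let $B$ attain the minimum in (8), and put $\tau=\sum_{j\in B}\tau_j$. The mutual energy of $\tau$ and $\rho$ is at least
$$2K\sum_{j\in B}\nu_j-CN\sqrt r\ge Kh-C.$$
The measure $\tau-(h/E)\rho$ has nonnegative energy, so the energy of $\tau$ is at least $Kh^2/E-CN$. By (B1), it is at most $2I(h)+NL$. This proves (9). ∎

## References

1. D. J. Kedziora, A. Ankiewicz, N. Akhmediev, Rogue waves and solitons on a cnoidal background, Eur. Phys. J. Spec. Top. 223, 43 (2014).
2. S. A. Chin, O. A. Ashour, S. N. Nikolić, M. R. Belić, Peak-height formula for higher-order breathers of the nonlinear Schrödinger equation on non-uniform backgrounds, arXiv:1611.02753.
3. O. A. Ashour, S. A. Chin, S. N. Nikolić, M. R. Belić, Higher-order breathers as quasi-rogue waves on a periodic background, arXiv:1810.02887.
4. B.-F. Feng, L. Ling, D. A. Takahashi, Multi-breathers and high order rogue waves for the nonlinear Schrödinger equation on the elliptic function background, arXiv:1812.04212.
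5. D. Bilman, L. Ling, P. D. Miller, Extreme superposition: rogue waves of infinite order and the Painlevé-III hierarchy, arXiv:1806.00545.
6. M. Girotti, T. Grava, R. Jenkins, G. Mazzuca, K. McLaughlin, M. Yattselev, Soliton synchronization with randomness: rogue waves and universality, arXiv:2507.01253.
7. A. Gkogkou, G. Mazzuca, K. D. T-R McLaughlin, Painlevé universality classes for the maximal amplitude solution of the focusing nonlinear Schrödinger equation with randomness, arXiv:2602.05101.
8. M. Bertola, A. Tovbis, Maximum amplitudes of finite-gap solutions for the focusing nonlinear Schrödinger equation, arXiv:1601.00875.
9. M. Bertola, G. A. El, A. Tovbis, Rogue waves in multiphase solutions of the focusing NLS equation, arXiv:1605.04713.
10. G. Dematteis, T. Grafke, E. Vanden-Eijnden, Rogue waves and large deviations in deep sea, Proc. Natl. Acad. Sci. USA 115, 855 (2018).
11. F. Xu, Y. Li, Large deviations for the nonlinear Schrödinger equation with randomized quasi-periodic initial data in higher dimensions: subcritical case, arXiv:2604.17253.
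12. V. B. Matveev, M. A. Salle, *Darboux Transformations and Solitons*, Springer (1991).
13. C.-L. Terng, K. Uhlenbeck, Bäcklund transformations and loop group actions, Comm. Pure Appl. Math. 53, 1 (2000).
14. P. D. Lax, C. D. Levermore, The small dispersion limit of the Korteweg–de Vries equation I, Comm. Pure Appl. Math. 36, 253 (1983).
15. E. B. Saff, V. Totik, *Logarithmic Potentials with External Fields*, Springer (1997), Chapter II.
16. A. A. Ageev, M. I. Sviridenko, Pipage rounding: a new method of constructing algorithms with proven performance guarantee, J. Comb. Optim. 8, 307 (2004).
17. G. El, A. Tovbis, Spectral theory of soliton and breather gases for the focusing nonlinear Schrödinger equation, arXiv:1910.05732.
18. D. S. Agafontsev et al., Spontaneous modulational instability of elliptic periodic waves: the soliton condensate model, arXiv:2411.06922.
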